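# Cyclic length in the wild Brauer group of the function field of a $p$-adic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the function field of a $p$-adic curve. It is known that every Brauer class over $F$ of period $n$ prime to $p$ is a sum of two cyclic classes of degree $n$. We prove the same when $p^2\nmid n$, with no assumption on roots of unity, and for every $n$ when $\mu_n\subset F$. We also show that the statement cannot extend to all $n$: over every such $F$, some classes killed by $p^r$ require at least $r-\log_p r-O(1)$ cyclic classes of degree $p^r$.

## 1. Introduction

A class in $\operatorname{Br}(F)[n]=H^2(F,\mu_n)$ is *$\mathbb Z/n$-cyclic* if it equals $(f)\cup\chi$ with $f\in F^\times$ and $\chi\in H^1(F,\mathbb Z/n)$. The *$\mathbb Z/n$-length* $\lambda_n(F)\le\infty$ is the least $d$ such that every class in $\operatorname{Br}(F)[n]$ is a sum of $d$ such classes.

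Let $F$ be finitely generated of transcendence degree one over $\mathbb Q_p$.

**Known results.** For period prime to $p$, Saltman [Sa] proved that the index divides the square of the period. For a prime $\ell\ne p$, Suresh [Su] proved $\lambda_\ell(F)=2$ when $\mu_\ell\subset F$, and Brussel–Tengan [BT] removed the assumption on roots of unity. Brussel–McKinnie–Tengan [BMT] proved $\lambda_n(F)=2$ for all $n>1$ prime to $p$.

For period divisible by $p$, Parimala–Suresh [PS] proved that the index still divides the square of the period. Srimathy [Sr] sharpened their bounds for imperfect residue fields. With Albert's theorem on algebras of degree four, [PS] gives $\lambda_2(F)\le2$ for $p=2$. For other wild periods the index bound does not give a decomposition into two cyclic classes. Tengan [Te] proved cyclicity for certain unramified $p$-primary classes on Tate curves.

**New results.**

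**Theorem 1.** *Let $n>1$, and let $p^r$ be the largest power of $p$ dividing $n$. If $p\nmid[F(\mu_{p^r}):F]$, then $\lambda_n(F)=2$. Consequently every $F$-division algebra of period $n$ and index $n^2$ is a tensor product of two cyclic division algebras of degree $n$.*

The hypothesis holds if $p^2\nmid n$. Thus the main theorem of [BT] holds for every prime, including $\ell=p$. The hypothesis also holds if $\mu_n\subset F$. It cannot be dropped:

**Theorem 2.** *For every $F$ as above there is a constant $c$ such that*
$$\lambda_{p^r}(F)\ \ge\ r-\log_p r-c\qquad\text{for all } r\ge1 .$$

So these fields, $\mathbb Q_p(t)$ included, have Brauer dimension two but unbounded cyclic length. We do not decide whether $\lambda_n(F)$ is finite for all $n$, or whether all division algebras of degree $p$ over $F$ are cyclic.

The wild part of Theorem 1 holds in a stronger form and over more general bases.

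**Theorem 3.** *Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $\kappa$ of characteristic $p$, and let $F$ be the function field of a curve over $K$. Let $n=p^r$, and assume $p\nmid[K(\mu_n):K]$. Then every $\alpha\in\operatorname{Br}(F)[n]$ has the form*
$$\alpha=(f)\cup\chi+(g)\cup\psi,\qquad f,g\in F^\times,\quad \chi,\psi\in H^1(F,\mathbb Z/n).$$
*If $p$ is odd, the same $f,g$ can be used for any given finite set of classes.*

For fixed $f,g$ this equation is linear in $(\chi,\psi)$. We solve it locally on a regular model. We then show that, along the branches of the closed fibre, the solutions of the homogeneous equation are generated by Steinberg and norm relations. This lets us make the local solutions agree and patch them. The use of a uniformizer together with a lifted $p$-basis follows [PS], and the division of the ramification divisor into two regular parts follows [Sa]. Theorem 2 is independent and uses the Cartier operator.

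## 2. Conventions

In §§2–6, $K$ and $n=p^r>1$ are as in Theorem 3. The hypothesis says that $K(\mu_n)=K(\mu_p)$.

For a field $E\supset K$ and $f,g\in E^\times$, let $\operatorname{Dec}_E(f,g)$ and $\operatorname{Rel}_E(f,g)$ be the image and the kernel of
$$H^1(E,\mathbb Z/n)^2\to\operatorname{Br}(E)[n],\qquad(\chi,\psi)\mapsto(f)\cup\chi+(g)\cup\psi .$$
The image depends only on the subgroup of $E^\times/E^{\times n}$ generated by $f,g$.

If $\mu_n\subset E$, fix a primitive $n$-th root of unity, and write $(a,b)_q$ for the symbol of degree $q\mid n$. The map above becomes $(a,b)\mapsto(f,a)_n+(g,b)_n$. By the Merkurjev–Suslin theorem $\operatorname{Br}(E)[p]=K_2(E)/p$, and we write $\{a,b\}=(a,b)_p$. We use two reductions.

**Transfer.** Suppose $[E':E]$ is prime to $p$, $\alpha\in\operatorname{Br}(E)[n]$, and $\alpha_{E'}\in\operatorname{Dec}_{E'}(f,g)$. Then $\alpha\in\operatorname{Dec}_E(f,g)$, by corestriction and the projection formula.

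**Dévissage.** Let $R\supset\mathbb Q(\mu_n)$ be a regular domain and $f,g\in R^\times$. Suppose every class in $\operatorname{Br}(R)[p]$ is $\{f,a\}+\{g,b\}$ with $a,b\in R^\times$. Then for $q\mid n$, every $\alpha\in\operatorname{Br}(R)[q]$ is $(f,a)_q+(g,b)_q$ with $a,b\in R^\times$. Indeed, write $(q/p)\alpha=\{f,a\}+\{g,b\}$. Then $\alpha-(f,a)_q-(g,b)_q$ is killed by $q/p$. Conclude by induction, using $(u,w)_{q/p}=(u,w^p)_q$.

## 3. Discrete valuations

In this section all residue fields $k$ have characteristic $p$ and satisfy $[k:k^p]=p$. Thus $\Omega_k^2=0$, and $K_2(k)/p=0$ by the Bloch–Kato–Gabber theorem.

Let $L\supset\mu_p$ be a complete discretely valued field of characteristic $0$, with uniformizer $\pi$ and residue field $k$. Put $e'=p\,v(p)/(p-1)$ and $U^m=1+\pi^m\mathcal O_L$. Let $B^0=\operatorname{Br}(L)[p]$, and for $m\ge1$ let $B^m$ be generated by $\{U^m,L^\times\}$. In our situation the computation of Kato and Bloch–Kato ([Ka, Theorem 2], [BK]; see also [Na]) reads as follows.

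* **(K0)** The map $\bar u\mapsto\{\pi,u\}$ is an isomorphism $k^\times/k^{\times p}\to B^0/B^1$.
* **(K1)** For $m\ge1$ there is an additive surjection
$$\rho_m:\Omega^1_k\oplus k\to B^m/B^{m+1},\qquad(\bar x\,d\log\bar u,\ \bar y)\mapsto\{1+\pi^mx,u\}+\{1+\pi^my,\pi\}.$$
For $m>e'$ we have $U^m\subset L^{\times p}$.
* **(K2)** Let $0<m<e'$. If $p\nmid m$, then $\rho_m$ restricted to $\Omega^1_k$ is bijective. If $p\mid m$, then $\ker\rho_m=\Omega^1_k\oplus k^p$.

A pair $(f,g)$ in a discretely valued field is a *standard frame* if $f$ is a uniformizer and $g$ is a unit with $\bar g\notin k^p$. It is a *frame* if it can be made standard by interchanging its entries, raising them to powers prime to $p$, and multiplying them by $n$-th powers. A frame remains a frame in an extension of complete fields of degree prime to $p$.

For a standard frame in a field $E$, let $N$ be the norm from $E[T]/(T^n-g)$ to $E$. For integral $c_j$, the residue of $N(\sum c_jT^j)$ is $\sum\bar c_j^{\,n}\bar g^j$. Since $k=k^n(\bar g)$,
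$$\text{every element of }k^\times\text{ is the residue of such a norm.}\tag{1}$$

**Proposition 4.** *Let $E\supset K$ have inequivalent discrete valuations $v_1,\dots,v_s$ with completions $L_i$. Suppose $f,g\in E^\times$ form a frame at each $v_i$. Then:*

1. *$H^1(E,\mathbb Z/n)\to\prod_iH^1(L_i,\mathbb Z/n)$ is surjective;*
2. *$\operatorname{Dec}_{L_i}(f,g)=\operatorname{Br}(L_i)[n]$;*
3. *$\operatorname{Rel}_E(f,g)\to\prod_i\operatorname{Rel}_{L_i}(f,g)$ is surjective.*

*Proof.* We may assume $\mu_n\subset E$. For part 2 this follows by transfer. For parts 1 and 3, restrict the given local elements to all completions of $E'=E(\mu_n)$ above the $v_i$, lift them to $E'$, and corestrict. The result localizes to $[E':E]$ times the given elements, and $[E':E]$ is prime to $p$.

Part 1 now follows from Kummer theory and weak approximation. For the other parts, fix $L=L_i$ and normalize $(f,g)$ to be standard there. Take $\pi=f$. Since $\Omega^1_k=k\,d\log\bar g$, part 2 follows from (K0), (K1) and dévissage.

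For part 3, let $S\subset L^\times\times L^\times$ be generated by the pairs

* **(R1)** $(w^i,w^j)$, where $w=1-c^nf^ig^j\ne0$, $c\in L$ and $i,j\in\mathbb Z$;
* **(R2)** $(1,N(z))$, where $z\in(L[T]/(T^n-g))^\times$.

Each such pair $(a,b)$ satisfies $(f,a)_q+(g,b)_q=0$ for all $q\mid n$. The same formulas give relations over $E$. Approximate $c$, respectively $z$, by an element defined over $E$ that is close to $0$, respectively $1$, at the other valuations. This shows that, modulo $n$-th powers, every element of $S$ comes from a relation over $E$ that is trivial at the other valuations. So it suffices to show that $S$ maps onto $\operatorname{Rel}_L(f,g)$.

*Claim: if $\{f,a\}+\{g,b\}=0$, then $(a,b)\in S\cdot(L^{\times p}\times L^{\times p})$.*

Granting this, a relation of degree $q$ is, modulo $S$, of the form $(a_1^p,b_1^p)$. Then $(a_1,b_1)$ is a relation of degree $q/p$, and induction finishes the proof.

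To prove the claim, we modify $(a,b)$ by elements of $S$ and by $p$-th powers.

*Level $0$.* Let $h=f^ig^j$ with $(i,j)\neq(0,0)$. Multiplying (R1) for $h$ and for $h^{-1}$ gives $((-h)^i,(-h)^j)\in S$. Using $(-fg,-fg)$ and $(-f,1)$, we make $a$ and $b$ units. By (R2) and (1) we arrange $b\in U^1$. Then $\{f,a\}\in B^1$, so by (K0) we may take $a\in U^1$.

*Levels $0<m<e'$.* Suppose $a=1+f^mx$ and $b=1+f^my$ with $x,y$ integral. Let $\delta$ be the derivation $\bar g\,d/d\bar g$ of $k$. The elements $\bar c^{\,n}\bar g^j$ generate $k$ additively. Hence (R1) with $i=m$ lets us change $(\bar x,\bar y)$ by $(mz,\delta z)$ for any $z\in k$.

If $p\nmid m$, make $\bar x=0$. Then (K2) forces $\bar y=0$. If $p\mid m$, then (K2) gives $\bar x\in k^p$. Since $k=k^p+\delta k$, we can also make $\bar y\in k^p$. Now use $(1+f^{m/p}c)^p\equiv1+f^mc^p\pmod{f^{m+1}}$. In both cases we reach $a,b\in U^{m+1}$.

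*Level $e'$.* Put $\varepsilon=\zeta_p-1$, so that $e'=p\,v(\varepsilon)$. Write $a=1+\varepsilon^px$ and $b=1+\varepsilon^py$. Their $p$-th roots define the unramified extensions with residue equations $T^p-T=\bar x$ and $T^p-T=\bar y$. Taking the residue of $\{f,a\}+\{g,b\}=0$ shows that $a$ is a $p$-th power. Therefore the cyclic $k$-algebra $[\bar y,\bar g)$ splits.

The description of $\operatorname{Br}(k)[p]$ by differential forms [GS, §9.2] says that $z\mapsto[z,\bar g)$ has kernel $\delta k+\{z^p-z:z\in k\}$. The group $\delta k$ is a $k^p$-vector space, and $\varepsilon^p/f^{e'}$ is a $p$-th power. So (R1) with $i=e'$ lets us change $\bar y$ by any element of $\delta k$, while changing $a$ by a $p$-th power. We may thus assume $\bar y=z^p-z$. Then $b$ is a $p$-th power. ∎

The next lemma is needed only for $p=2$.

**Lemma 5.** *Let $E\supset K(\mu_n)$ be discretely valued, with standard frames $(f,g)$ and $(f',g')$. If $\alpha\in\operatorname{Dec}_E(f,g)$, then $\alpha\in\operatorname{Dec}_E(f'',g'')$ for pairs $(f'',g'')$ arbitrarily close to $(f',g')$.*

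*Proof.* We first move $g$ toward $g'$, keeping $f$ fixed. Write $\alpha=(f,a)_n+(g,b)_n$, and suppose $z=1-g'/g\ne0$. We may replace $(a,b)$ by $(ag^i,bf^i)$, and we may multiply $b$ by a norm as in (1). So we can arrange $v(b/z-1)>0$. Put $g_1=g(1-b)$. Then
$$v(g_1-g')=v(z-b)>v(g-g'),\qquad\alpha=(f,a)_n+(g_1,b)_n .$$
In particular $(f,g_1)$ is a standard frame. Iterating brings the second entry arbitrarily close to $g'$.

Now let $u=f'/f$. As $k^\times/k^{\times p}$ is infinite, there is a unit $h$ such that neither $\bar h$ nor $\bar h\bar u$ is a $p$-th power. Up to arbitrarily small errors, we can pass through
$$(f,g)\to(f,hu)\sim(fhu,hu)\to(fhu,h)\sim(fu,h)\to(f',g').$$
Here $\to$ is the move just described, and $\sim$ does not change $\operatorname{Dec}_E$. ∎

## 4. Two-dimensional local rings

**Proposition 6.** *Let $A$ be a complete regular local ring of dimension two, with perfect residue field $\kappa'$ of characteristic $p$ and fraction field $E\supset K$. Let $x,y$ be regular parameters, and suppose $p=ux^ay^b$ with $u\in A^\times$ and $a,b\ge0$.*

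1. *We have $\operatorname{Br}(A[1/xy])[n]\subset\operatorname{Dec}_E(x,y)$.*
2. *Suppose $b=0$. Let $g\in A^\times$ have image $\bar g\in A/x=\kappa'[[y]]$ with $\operatorname{ord}_y(d\bar g/dy)\le p-1$. Then $\operatorname{Br}(A[1/x])[n]\subset\operatorname{Dec}_E(x,g)$.*

*Proof.* Adjoin $(p-1)$-th roots of $-u$ and $x$, and in case 1 also of $y$. This extension has degree prime to $p$ and preserves the hypotheses. It makes $-p$ a $(p-1)$-th power, so it contains $\mu_p$ and hence $\mu_n$. By transfer we may assume $\mu_n\subset A$.

In case 1 put $R=A[1/xy]$ and $g=y$. In case 2 put $R=A[1/x]$. Let
$$H=\{x,R^\times\}+\{g,R^\times\}\ \subset\ G=K_2(E)/p .$$
By dévissage it suffices to prove $\operatorname{Br}(R)[p]\subset H$.

**Step 1: reduction to $K_2(A)$.** We use Quillen's localization sequences [We, V.6]. Those for $A\to A[1/x]\to A[1/xy]$ show that $K_1(R)=R^\times$. They also show that $K_2(R)$ is generated by the image of $K_2(A)$, the symbols $\{x,R^\times\}$, and in case 1 the symbols $\{y,R^\times\}$. Indeed, $A^\times\to(A/x)^\times$ and $A[1/x]^\times\to\operatorname{Frac}(A/y)^\times$ are onto.

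The ring $R$ is a Dedekind $\mathbb Q$-algebra, and $K_1(R)$ injects into $E^\times$. So the sequence
$$K_2(R)\to K_2(E)\to\bigoplus_{\mathfrak p}\kappa(\mathfrak p)^\times\to0$$
is exact, and it stays exact modulo $p$. Classes in $\operatorname{Br}(R)[p]$ have trivial residues, so they come from $K_2(R)$. It remains to show that $K_2(A)$ maps into $H$.

**Step 2: Dennis–Stein symbols.** For $s,t\in A$ with $st$ a nonunit, put $\langle s,t\rangle=\{1-st,t\}\in G$, read as $0$ if $t=0$. Then
$$\langle s,t\rangle=-\langle t,s\rangle,\qquad\langle s,tt'\rangle=\langle st,t'\rangle+\langle st',t\rangle,$$
$$\langle s+s',t\rangle-\langle s,t\rangle-\langle s',t\rangle=\Big\langle\frac{ss't}{(1-st)(1-s't)},\,t\Big\rangle .$$

Let $m\ne1$ be a monomial in $x,y$; in case 2 let it be a power of $x$. Let $G(m)$ be generated by all $\langle ms,t\rangle$ with $s,t\in A$. It contains $\{1+mA,A^\times\}$. It vanishes if $p^3\mid m$, because $1+p^3A\subset A^{\times p}$.

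Modulo $H+G(m^2)$, the symbol $\langle ms,t\rangle$ is additive in $s$ by the last identity. It is also additive in $t$: by antisymmetry the error term has the form
$$\langle ms,me\rangle=\langle m^2s,e\rangle+\langle mse,m\rangle\in G(m^2)+H .$$
Together with the second identity, this gives a surjective homomorphism
$$\phi_m:\Omega^1_{A/\mathbb Z}/p\to(H+G(m))/(H+G(m^2)),\qquad s\,dt\mapsto\langle ms,t\rangle .$$
It kills $A\,dx$ and $A\,dg$.

We also use the following fact.

$(*)$ *If $A_0$ is a local ring and $A_0/I\cong\kappa'[[T]]$, then $K_2(A_0)/p$ is generated by Dennis–Stein symbols $\langle s,t\rangle$ with $s\in I$.*

Indeed, $K_2$ of a local ring is generated by Steinberg symbols, so $K_2(A_0)\to K_2(A_0/I)$ is onto. Its kernel is generated by the stated symbols [We, III.5.11.1]. Finally, $K_2(\kappa'[[T]])$ is the kernel of the split tame symbol on $K_2(\kappa'((T)))$, so it is $p$-divisible.

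**Step 3: case 2.** By $(*)$, $K_2(A)$ maps into $G(x)$. It suffices to prove $G(x^i)\subset H+G(x^{i+1})$ for $i\ge1$.

Modulo $G(x^{i+1})$, the map $\phi_{x^i}$ factors through $\kappa'[[y]]\,dy/\kappa'[[y]]\,d\bar g$. This group is generated by the forms $\theta y^{j-1}dy$ with $1\le j\le p-1$ and $\theta$ a Teichmüller unit. Such a form maps to $\{w,y\}$, where $w=1-\theta x^iy^j$. Since $\theta$ is a $p$-th power, the Steinberg relation gives
$$i\{w,x\}+j\{w,y\}=0 .$$
As $p\nmid j$, we get $\{w,y\}\in H$.

**Step 4: case 1.** Let $\Lambda=W(\kappa')$. Then $A$ is a quotient of $\Lambda[[X,Y]]$, with $X\mapsto x$ and $Y\mapsto y$. So $\Omega^1_{A/\mathbb Z}/p$ is generated over $A$ by $dx$ and $dy$, and every $\phi_m$ is zero. By iteration, $G(m)\subset H$ whenever $p$ divides a power of $m$. In particular $G(xy)\subset H$ and $G(x^ay^b)\subset H$.

Apply $(*)$ with $I=(p)$ to $\Lambda[[X]]$ and to $\Lambda[[Y]]$. It shows that $K_2$ of each of these rings maps into $G(x^ay^b)\subset H$.

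The group $A^\times$ is generated by $1+xyA$ and the images of $\Lambda^\times$, $1+X\Lambda[[X]]$ and $1+Y\Lambda[[Y]]$. So the only symbols left to consider are $\{1-s,1-t\}$ with $s=xs'\neq0$ and $t\in yA$. Put $w=1-st$. The Steinberg relation for $(1-s)/w+s(1-t)/w=1$ gives
$$\{1-s,1-t\}=\{1-s,w\}+\{w,1-t\}-\{w,w\}+\{w,s\}.$$
The first three terms lie in $G(xy)$. The last is $\langle t,xs'\rangle=\langle tx,s'\rangle+\langle ts',x\rangle$, which lies in $G(xy)+H$. ∎

## 5. A local-global principle

Let $\mathcal X$ be a regular projective model of $F$ over $\mathcal O_K$ whose reduced closed fibre $Y$ has strict normal crossings. For a point $Q\in Y$, let $F_Q=\operatorname{Frac}\widehat{\mathcal O}_{\mathcal X,Q}$.

We recall field patching. Let $\mathcal P\subset Y$ be a finite set of closed points that contains the singular points of $Y$ and meets every component. Each component $U$ of $Y\setminus\mathcal P$ has an associated field $F_U\supset F$, contained in $F_Q$ for all $Q\in U$. Each branch $\wp$ of $Y$ at $P\in\mathcal P$ defines a discrete valuation on $F_P$. Its completion $F_\wp$ contains $F_U$ for the adjacent $U$. Below, $\xi$ runs over all $P\in\mathcal P$ and all $U$.

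* **(P1)** Let $M=\mathbb Z/n$ or $\mu_n$. A family of classes in the groups $H^1(F_\xi,M)$ that agree over every $F_\wp$ comes from $H^1(F,M)$ [HHK2, Theorems 2.4 and 3.5].
* **(P2)** The map $\operatorname{Br}(F)\to\prod_\xi\operatorname{Br}(F_\xi)$ is injective [HHK1, Theorem 5.1].
* **(P3)** If $\alpha\in\operatorname{Br}(F)$ vanishes over $F_\eta$ for every generic point $\eta$ of $Y$, then it vanishes over every $F_U$ for sufficiently large $\mathcal P$. This is [HHK2, Proposition 5.8] applied to a Severi–Brauer variety.

**Proposition 7.** *Let $f,g\in F^\times$ form a frame at every generic point of $Y$, and let $\alpha\in\operatorname{Br}(F)[n]$. If $\alpha_{F_P}\in\operatorname{Dec}_{F_P}(f,g)$ for every closed point $P\in Y$, then $\alpha\in\operatorname{Dec}_F(f,g)$.*

*Proof.* By parts 1 and 2 of Proposition 4, we may subtract an element of $\operatorname{Dec}_F(f,g)$ and assume that $\alpha$ vanishes over every $F_\eta$. By (P3), choose $\mathcal P$ so that $\alpha$ vanishes over every $F_U$.

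For $P\in\mathcal P$ write $\alpha_{F_P}=(f)\cup\chi_P+(g)\cup\psi_P$. Let $\wp$ be a branch at $P$, lying on a component with generic point $\eta$. Since $\alpha_{F_\wp}=0$, the pair $(\chi_P,\psi_P)$ restricts to an element of $\operatorname{Rel}_{F_\wp}(f,g)$.

A uniformizer at $\eta$ is a uniformizer of $F_\wp$. The residue field of $F_\wp$ is the completion of $\kappa(\eta)$ at $P$, and a function with nonzero differential is not a $p$-th power there. So $(f,g)$ is a frame at $\wp$.

By part 3 of Proposition 4 with $E=F_P$, we can subtract a relation over $F_P$ so that $\chi_P$ and $\psi_P$ vanish on every branch at $P$. By (P1), there are $\chi,\psi\in H^1(F,\mathbb Z/n)$ that restrict to $\chi_P,\psi_P$ at each $P$ and to zero on each $U$. By (P2), $\alpha=(f)\cup\chi+(g)\cup\psi$. ∎

## 6. Proofs of Theorems 3 and 1

We need a Bertini lemma. Over finite fields the proof is a simple case of Poonen's sieve [Po].

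**Lemma 8.** *Let $p$ be odd, let $C$ be a smooth connected projective curve over $\kappa$, and let $Z\subset C$ be a finite set of closed points. Let $\mathcal N$ be a line bundle whose degree is sufficiently large in terms of $C$ and $Z$. Then any prescribed nonzero values on $Z$ are attained by a section $s$ of $\mathcal N$ with only simple zeros. Given a connection $\nabla:\mathcal N\to\mathcal N\otimes\Omega^1_C(Z)$, one can also require $\operatorname{ord}_P\nabla s\le2$ for all $P\notin Z$.*

*Proof.* We prove the version with $\nabla$. For the other, omit all conditions on $\nabla s$.

Call $s$ *bad* at $P\notin Z$ if $\operatorname{ord}_Ps\ge2$ or $\operatorname{ord}_P\nabla s\ge3$. Let $J_P=\mathcal N/\mathfrak m_P^3\mathcal N$, a three-dimensional $\kappa(P)$-space. Each of the conditions $\operatorname{ord}_Ps\ge2$ and $\operatorname{ord}_P\nabla s\ge2$ defines a subspace of codimension two in $J_P$; for the second we use $p\ne2$. A section whose jet avoids both subspaces is not bad at $P$.

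Suppose $\kappa$ is infinite. By Riemann–Roch, the affine space of sections with the prescribed values surjects onto the jets at every geometric point outside $Z$. A dimension count shows that the sections that are bad somewhere lie in a proper closed subset.

Suppose $|\kappa|=q$. Choose $d_0$ with $\sum_{\deg P>d_0}2q^{-2\deg P}<1/2$, and such that some $P\notin Z$ has degree at most $d_0$. At every $P\notin Z$ of degree at most $d_0$, prescribe a jet avoiding both subspaces. Let $V$ be the affine space of sections satisfying all the prescriptions. Every $s\in V$ has $s\ne0$ and $\nabla s\ne0$.

Put $M=\deg\mathcal N$, and let $c$ denote various constants depending only on $C,Z,d_0$. Then $|V|\ge q^{M-c}$. Let $P\notin Z$ have degree $d>d_0$. If $3d\le M-c$, then $V\to J_P$ is onto, so the proportion of sections bad at $P$ is at most $2q^{-2d}$.

Now let $3d>M-c$. At most $q^{M-2d+c}$ nonzero sections vanish doubly at $P$. If $\nabla s\ne0$ vanishes to order three at $P$, then $3d\le M+c$. In that case the jet of $s$ lies in a set of $q^d$ elements, and each jet is attained by at most $q^c$ sections. This again gives at most $q^{M-2d+c}$ sections. So the total proportion of sections bad at such points is at most $\sum_{3\deg P>M-c}q^{c-2\deg P}$, which tends to $0$ as $M\to\infty$. Hence some $s\in V$ is nowhere bad. ∎

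### Proof of Theorem 3

Fix finitely many classes in $\operatorname{Br}(F)[n]$. By resolution of singularities for surfaces, there are a regular projective model $\mathcal X$ and a strict normal crossings divisor $D\supset Y$ such that the classes come from $\operatorname{Br}(\mathcal X\setminus D)$. Call the singular points of $D$ *nodes*. After a blow-up, every component of the connected curve $Y$ contains a node.

Blow up all the nodes, and replace $D$ by its reduced total transform. Then $D=D_1+D_2$, where $D_1$ is the strict transform and $D_2$ is the exceptional divisor. Each $D_i$ is a disjoint union of regular curves. Every component of $Y$ still contains a node.

Suppose $f,g$ are, up to $n$-th powers, local equations of $D_1,D_2$ at every node. Then $(f,g)$ is a frame at each generic point of $Y$. Indeed, on a component of $D_1$, say, $f$ is a uniformizer and $\bar g$ has a simple zero at a node. Moreover Proposition 6(1) gives the hypothesis of Proposition 7 at every node. It remains to deal with the other closed points.

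**The case $p$ odd.** Let $\mathcal L$ be ample on $\mathcal X$, and put $h=(n-1)/2$. For large $N_1,N_2$ consider
$$\mathcal M_1=\mathcal O(hD_1+hD_2)\otimes\mathcal L^{nN_1},\qquad\mathcal M_2=\mathcal O(hD_1-hD_2)\otimes\mathcal L^{nN_2}.$$
Both $\mathcal M_1\otimes\mathcal M_2(D_1)$ and $\mathcal M_1\otimes\mathcal M_2^{-1}(D_2)$ are $n$-th powers of line bundles. Let $\sigma,\tau$ be nonzero rational sections of these $n$-th roots, and let $1_{D_i}$ be the canonical section of $\mathcal O(D_i)$. For sections $s_i$ of $\mathcal M_i$, put
$$f=\frac{1_{D_1}\,s_1s_2}{\sigma^n},\qquad g=\frac{1_{D_2}\,s_1}{s_2\,\tau^n}.$$
Changing $\sigma,\tau$ changes $f,g$ by $n$-th powers. So at any given point we may assume that $\sigma,\tau$ are local generators.

Sections on the components of $Y$ that agree at the intersection points glue to a section on $Y$. For large $N_i$ they lift to $\mathcal X$, by Serre vanishing. Using Lemma 8, first choose $N_2$ and $s_2$ so that $s_2|_Y$ is nonzero at the nodes and has only simple zeros. Let $Z$ consist of the nodes and these zeros.

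On a component $C$ of $Y$, define a rational trivialization $\varphi$ of $\mathcal M_1|_C$ by
$$\varphi(s)=\frac{1_{D_2}\,s}{s_2\tau^n}\quad\text{if }C\subset D_1,\qquad\varphi(s)=\frac{1_{D_1}\,s\,s_2}{\sigma^n}\quad\text{if }C\subset D_2 .$$
The connection $\nabla=\varphi^{-1}\circ d\circ\varphi$ does not depend on $\sigma,\tau$, because $p\mid n$. It is regular outside $Z$ and has at most simple poles on $Z$. By Lemma 8, choose $N_1$ and $s_1$ so that $s_1|_Y$ is nonzero on $Z$, has only simple zeros, and satisfies $\operatorname{ord}_P\nabla s_1\le2$ outside $Z$.

Now $f,g$ are local equations of $D_1,D_2$ at the nodes. Let $P$ be any other closed point. Say $P$ lies on $C\subset D_1$; the other case is symmetric. Let $x$ be a local equation of $C$. Near $P$, the divisor $D$ is given by $x=0$. There are two cases.

* One of $s_1,s_2$ vanishes at $P$. Its local equation $y$ completes $x$ to a regular system of parameters. Up to units, $f=xy$ and $g=y^{\pm1}$. So $y'=g^{\pm1}$ and $x'=f/y'$ are regular parameters that generate the same group as $f,g$, and $x'$ defines $C$. Proposition 6(1) applies.
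* Neither vanishes at $P$. Then $f$ is a local equation of $C$, and $g$ is a unit with $\operatorname{ord}_Pd\bar g=\operatorname{ord}_P\nabla s_1\le2\le p-1$. Proposition 6(2) applies.

By Proposition 7, all the given classes lie in $\operatorname{Dec}_F(f,g)$.

**The case $p=2$.** Here $\mu_n\subset K$, and we treat a single class $\alpha$. Line bundles on $\mathcal X$ are trivial near any finite set of points. So we can choose $f,g\in F^\times$ that are local equations of $D_1,D_2$ at all nodes. Proposition 6 gives $\alpha_{F_P}\in\operatorname{Dec}_{F_P}(f,g)$ at the nodes and at all but finitely many other closed points.

Let $P$ be one of the exceptional points. It has a single branch $\wp$. Choose regular parameters $x,y$ at $P$ with $x$ defining $D$. Then $\alpha_{F_P}\in\operatorname{Dec}_{F_P}(x,y)$ by Proposition 6(1). The pair $(x,y)$ is a standard frame at $\wp$, and so is one of $(f,g)$ and $(g,f)$. Lemma 5 gives $f_P,g_P\in F_P^\times$ with
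$$\alpha_{F_P}\in\operatorname{Dec}_{F_P}(f_P,g_P),\qquad f_P/f,\ g_P/g\in F_\wp^{\times n}.$$

Let $\mathcal P$ consist of the nodes and the exceptional points. By (P1) for $\mu_n$, there are $f',g'\in F^\times$ that agree modulo $n$-th powers with $f_P,g_P$ at the exceptional points, and with $f,g$ on all other patches. Proposition 7 applies to $(f',g')$. ∎

### Proof of Theorem 1

Let $K$ be the algebraic closure of $\mathbb Q_p$ in $F$, and write $n=p^rn'$. Primary decomposition of $\mu_n$ and $\mathbb Z/n$ gives $\lambda_n=\max(\lambda_{p^r},\lambda_{n'})$. By [BMT] we may therefore assume $n=p^r$. Theorem 3 gives $\lambda_n(F)\le2$.

For the reverse inequality, let $\eta$ be a generic point of the closed fibre of a regular model, with uniformizer $\pi$. Its residue field $k$ is a global function field. Let $\chi$ define the constant extension $k'/k$ of degree $n$. Choose $\beta\in\operatorname{Br}(k)[n]$ with invariant $1/n$ at a place that splits completely in $k'$. By class field theory, $\beta$ is $\mathbb Z/n$-cyclic and $\beta_{k'}$ has index $n$.

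Lift $\beta$ and $\chi$ to unramified classes over $F_\eta$. By the Nakayama–Witt index formula, $\beta+(\pi)\cup\chi$ has index $[k':k]\operatorname{ind}(\beta_{k'})=n^2$. This class comes from $\operatorname{Br}(F)[n]$, by Proposition 4(1) and weak approximation. Hence $\lambda_n(F)=2$.

Finally, a division algebra of degree $n^2$ that is Brauer equivalent to a product of two cyclic algebras of degree $n$ is isomorphic to that product. ∎

## 7. Proof of Theorem 2

### A convenient completion

Write $F=K(X)$, with $X$ a smooth projective geometrically connected curve over a $p$-adic field $K$. Choose a finite extension $K_0/K$ such that $X(K_0)\ne\emptyset$, $\mu_{2p}\subset K_0$, and $K_\infty=K_0(\mu_{p^\infty})$ is totally ramified over $K_0$. Then $\Gamma=\operatorname{Gal}(K_\infty/K_0)\cong\mathbb Z_p$. Let $K_j$ be the layer of degree $p^j$; it contains $\mu_{p^j}$.

Let $L$ be the completion of $K_0(t)$ for the Gauss valuation. Its residue field is $k=\kappa_0(t)$, with $\kappa_0$ finite. Put $L_j=LK_j$ for $j\le\infty$.

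*The field $F$ embeds densely in $L$.* The points defined over proper intermediate fields of $K_0/K$ are nowhere dense in the manifold $X(K_0)$. So $X$ has a closed point $z$ with residue field $K_0$. Write $\widehat{\mathcal O}_{X,z}=K_0[[s]]$ with $s\in F$. Choose finitely many generators of $F/K$ in $\mathcal O_{X,z}$, including some $w$ whose value at $z$ generates $K_0/K$. Their power series are algebraic, so they converge near $0$. For large $N$, the substitution $s=p^Nt$ therefore embeds $F$ in $L$. It also makes $w$ so close to $w(z)$ that Krasner's lemma puts $K_0$ in the closure of $F$. The closure contains $t$, so it equals $L$.

Let $L^{(m)}\subset L$ be the closure of $K_0(t^{p^m})$. Its residue field is $k^{p^m}$.

### Characters of large order

The next lemma is a quantitative relative of Miki's theorem on $\mathbb Z_p$-extensions [Mi].

**Lemma 9.** *There is an integer $c_0\geq0$ with the following property. If $m=r-c_0\ge1$ and $\chi\in H^1(L,\mathbb Z/p^r)$, then the reduction $\bar\chi\in H^1(L,\mathbb Z/p)$ comes from $H^1(L^{(m)},\mathbb Z/p)$.*

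*Proof.* Let $\gamma$ topologically generate $\Gamma$, and let $u\in1+p\mathbb Z_p$ be the value of the cyclotomic character on $\gamma$. Since $u$ is not a root of unity, $\gamma-u$ has a continuous inverse on the completion of $K_\infty$, by Tate [Ta, §3.1, Proposition 7]. So there is an integer $c_1\ge0$ with
$$|(\gamma-u)x|\ge|p|^{c_1}|x|\tag{2}$$
for $x\in K_\infty$. An orthonormal basis of $L$ over $K_0$ is also one of $L_j$ over $K_j$. Hence (2) holds on $L_\infty$. Put $c_0=c_1+2$.

The derivation $\partial=t\,d/dt$ extends continuously to each $L_j$. It commutes with $\gamma$ and preserves the valuation ring. Every element of $L_\infty^\times$ is a constant times a unit, so $x\mapsto\partial x/x$ takes integral values.

Let $b\in L_\infty^\times$ be a Kummer element for $\chi|_{L_\infty}$. Since $\chi$ is defined over $L$, we have $\gamma b\equiv b^u$ modulo $p^r$-th powers. Therefore $|(\gamma-u)(\partial b/b)|\le|p|^r$. Write $b=ab'$ with $a\in K_\infty^\times$ and $b'$ a unit. By (2),
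$$|\partial b'|\le|p|^{r-c_1}.$$

Put $M=L^{(m)}K_\infty$. The elements $t^i$, $0\le i<p^m$, form an orthonormal basis of $L_\infty$ over $M$. On $M$ we have $|\partial x|\le|p|^m|x|$. Write $b'=\sum t^ib_i$ with $b_i\in M$. For $0<i<p^m$,
$$|ib_i|=|ib_i+\partial b_i|\le|p|^{r-c_1},\qquad\text{so}\qquad|b_i|\le|p|^{r-c_1-m+1}=|p|^3 .$$
Thus $b_0$ is a unit and $b'/b_0$ is a $p$-th power. So $\bar\chi|_{L_\infty}$ has the Kummer element $b^*=ab_0\in M$.

The quotient $\gamma b^*/b^*\in M$ is a $p$-th power in $L_\infty$. The extension $L_\infty/M$ is cyclic, generated by a $p^m$-th root of $T=t^{p^m}$. Hence $\gamma b^*/b^*\in T^iM^{\times p}$ for some $i$. But $\gamma b^*/b^*$ is a unit with residue in $\kappa_0$, and $T$ is not a $p$-th power in $\kappa_0(T)$. So $p\mid i$.

Thus $b^*$ defines a $\Gamma$-invariant element of $H^1(M,\mathbb Z/p)$. Since $H^2(\Gamma,\mathbb Z/p)=0$, it comes from some $\psi\in H^1(L^{(m)},\mathbb Z/p)$. The difference $\bar\chi-\psi_L$ is inflated from $\Gamma$, so it too comes from $L^{(m)}$. ∎

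### An obstruction

Fix $r$, and put
$$m=r-c_0,\qquad h=\lceil\log_pr\rceil+1,\qquad d=m-h-2 .$$
We show that $\lambda_{p^r}(F)>d$ whenever $d\ge0$. This proves Theorem 2.

Choose a uniformizer $\pi_r$ of $K_r$. Put $\pi_j=N_{K_r/K_j}(\pi_r)$ and $\pi=\pi_0$. By (K2), we identify $B^1/B^2$ for $L$ with $\Omega^1_k$, so that $\{1+\pi x,u\}$ corresponds to $\bar x\,d\log\bar u$. Let $\mathcal C$ be the Cartier operator on $\Omega^1_k$. It kills exact forms and satisfies $\mathcal C(x^p\,d\log u)=x\,d\log u$.

**Lemma 10.** *Let $\alpha\in\operatorname{Br}(L)$ be a sum of $d$ classes that are $\mathbb Z/p^r$-cyclic. Suppose $p^{r-1}\alpha$ lies in $B^1$, with image $\omega\in\Omega^1_k$. Then $\mathcal C\omega,\dots,\mathcal C^{d+1}\omega$ are linearly dependent over $k^{p^h}$.*

*Proof.* By Lemma 9, $p^{r-1}\alpha=\sum_{i=1}^d\{a_i,f_i\}$ with $a_i\in L^{(m)}$. The residue of a unit of $L^{(m)}$ is a $p$-th power in the residue field of $L^{(m-1)}$. So, up to powers of $\pi$ and $p$-th powers, $a_i=1+\pi x_i$ with $\bar x_i\in k^{p^{m-1}}$. Collecting all the terms involving $\pi$, we obtain
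$$p^{r-1}\alpha=\{\pi,e\}+\sum_{i=1}^d\{1+\pi x_i,u_i\}$$
with units $e,u_i$. By (K0) we may take $e=1+\pi y$. If $y$ is a unit, then $\{\pi,e\}=\{1+\pi y,-y\}$. Otherwise $\{\pi,e\}\in B^2$. In both cases the image of $\{\pi,e\}$ is the exact form $d\bar y$. Therefore
$$\mathcal C^j\omega=\sum_{i=1}^d\bar x_i^{\,1/p^j}\,d\log\bar u_i\qquad(1\le j\le d+1).$$
The coefficients lie in $k^{p^h}$, because $m-1-j\ge h$. So these $d+1$ forms lie in a $k^{p^h}$-space of dimension at most $d$. ∎

### A class that is obstructed

Since $d+1\le r\le p^{h-1}$, we can choose positive integers $a_1,\dots,a_{d+1}$ that are prime to $p$, are pairwise incongruent modulo $p^h$, and satisfy $a_j>p\,a_{j+1}$. Put $y_j=t^{a_j}$ and
$$\alpha=\sum_{j=1}^{d+1}\operatorname{cor}_{L_r/L}\,(\pi_r,\ 1-\pi_jy_j)_{p^r}\ \in\operatorname{Br}(L)[p^r].$$

This class comes from $\operatorname{Br}(F)[p^r]$. Indeed, $L_r$ is a completion of the finite extension $F'=FK_r$ of $F$. Choose $b_j\in F'$ close to $1-\pi_jy_j$ at this place, and close to $1$ at the other places above the valuation of $F$ induced by $L$. Then $\sum_j\operatorname{cor}_{F'/F}(\pi_r,b_j)_{p^r}$ restricts to $\alpha$.

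The projection formula and the Steinberg relation give
$$\operatorname{cor}_{L_r/L}\{\pi_r,1-\pi_jy_j\}=\operatorname{cor}_{L_j/L}\{\pi_j,1-\pi_jy_j\}=\{N_{L_j/L}(1-\pi_jy_j),\ y_j\}.$$
The minimal polynomial of $\pi_j$ over $K_0$ is Eisenstein of degree $p^j$. So this norm equals $1+\pi P_j(y_j)$, where $P_j$ is an integral polynomial of degree $p^j$ with unit leading coefficient and zero constant term. Hence $p^{r-1}\alpha$ lies in $B^1$, with image
$$\omega=\sum_{j=1}^{d+1}a_j\,\bar P_j(t^{a_j})\,d\log t .$$

For $\theta\in\kappa_0$, the form $\mathcal C(\theta t^l\,d\log t)$ equals $\theta^{1/p}t^{l/p}\,d\log t$ if $p\mid l$, and is zero otherwise. Write $\mathcal C^i\omega=Q_i(t)\,d\log t$ for $1\le i\le d+1$. The $j$-th summand of $\omega$ contributes nothing to $Q_i$ if $j<i$. If $j\ge i$, it contributes a polynomial of degree $a_jp^{j-i}$. By the choice of the $a_j$, we get $\deg Q_i=a_i$.

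These degrees are distinct modulo $p^h$, while every nonzero element of $k^{p^h}$ has degree divisible by $p^h$. So $\mathcal C\omega,\dots,\mathcal C^{d+1}\omega$ are linearly independent over $k^{p^h}$. By Lemma 10, $\alpha$ is not a sum of $d$ classes that are $\mathbb Z/p^r$-cyclic. Neither is its preimage in $\operatorname{Br}(F)[p^r]$. Therefore
$$\lambda_{p^r}(F)>d\ge r-\log_pr-c_0-4 .\qquad∎$$
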